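\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\so}{\mathsf{so}}
\newcommand{\ssl}{\mathsf{sl}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[]{On the number of Vassiliev invariants that come from the classical Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the primitive Vassiliev invariants that come from $gl_N$ and $so_N$, with all $N$ and all representations taken together. Their number is the rank of Bar-Natan's map from Jacobi diagrams to marked surfaces. There are two results.

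1. For every fixed number of legs and every sufficiently large number of loops we find the image of this map, and a closed formula for its rank. All linear relations among the marked surface weight systems are then caused by $gl(1|1)$ and $so_2$, by the isomorphisms between small classical Lie (super)algebras, and by triality.

2. With no restriction on legs or loops, the number of relations is bounded by a polynomial in the degree. This counts, up to a polynomial error, the invariants that the colored Kauffman polynomials add to the colored HOMFLY polynomials.
\end{abstract}

\maketitle

\section{\bf{Introduction}}

This paper is about the amount of finite type information in the quantum knot invariants of the classical Lie algebras. Bar-Natan \cite{BN} showed that their weight systems factor through one combinatorial map, which thickens a Jacobi diagram into a signed sum of surfaces with marked boundary. Each marked surface gives a weight system, but these are not independent. So the question is:

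\begin{center}
\emph{What are the linear relations among the marked surface weight systems, and how many independent primitive invariants are left?}
\end{center}

\vspace{3mm}
Kneissler \cite{Kn1} found the rank by computer, and showed that up to degree 12 it equals the number of all primitive Vassiliev invariants. In high degrees there are other invariants \cite{Vo}. Chmutov and Duzhin \cite{CD} and Dasbach \cite{Da} obtained lower bounds for the rank by evaluating $gl_N$ on special families of diagrams. Exact counts in every degree have been made for much smaller spaces: by Lieberum \cite{Li} for the uncolored HOMFLY and Kauffman polynomials, and by Chmutov, Dasbach and Vaintrob \cite{CDV} for the HOMFLY polynomials of connected satellites.

Some relations have an evident source (section 2.3). A diagram cannot tell $so_6$ from $sl_4$, for example, and its value on $so_8$ is invariant under triality. We prove that there are no other relations once the number of loops is large compared to the number of legs. We first construct diagrams with prescribed values for one family and one $N$ at a time (section 3), and then we separate the places where the families meet (section 4). The outcome is Theorem \ref{main}, an exact formula for the rank in this range. In section 5 we show that the number of relations is always polynomially bounded (Theorem \ref{poly}), while the number of marked surfaces grows faster than any polynomial. We do not obtain the exact rank outside the range of Theorem \ref{main}; see section 6.

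\section{\bf{Diagrams, trace polynomials and the relations they must satisfy}}

We recall the two universal weight systems (2.1) and the operations on diagrams that we will use (2.2). Then we list the known relations (2.3). The ground field is $\C$, and $P(m;a,b,\dots)$ is the number of partitions of $m$ into parts from the list $a,b,\dots$.

\subsection{Jacobi diagrams and the two classical families}

Let $\PP_{g,k}$ be the space of connected uni-trivalent diagrams with first Betti number $g\geq1$ and $k\geq2$ legs, modulo AS and IHX. The primitive Vassiliev invariants of degree $n\geq2$ are dual to the sum of the $\PP_{g,k}$ with $g+k-1=n$ \cite{BN}. Given a metrized Lie (super)algebra $\g$, put an element $x$ on every leg of a diagram, put $\langle[\,,],\,\rangle$ on every trivalent vertex, and contract. This gives an invariant polynomial on $\g$. For reductive $\g$ it carries the same information as the weight systems of all the representations together. The wheel with $k$ legs gives $w_k=\tr(\ad x)^k$.

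On $gl_N$, with the form $\tr(ab)$, the value of $D$ is a universal polynomial $F_D$ in $p_0=N$ and $p_i=\tr x^i$. On $so_N$, with the form $\frac12\tr(ab)$, it is a universal polynomial $G_D$ in $N$ and $q_i=\frac12\tr x^{2i}$. With supertraces, the same polynomials give the values on $gl(m|n)$ and $osp(m|2n)$; in particular $sp_{2n}$ has $N=-2n$ \cite{BN,Vo}. Both vanish for odd $k$, so from now on $k=2j$. The number we want is
\[
m_{g,k}=\text{the rank of }D\mapsto(F_D,G_D)\text{ on }\PP_{g,k}.
\]
By the \emph{degree} of a polynomial we mean its degree in the variables $N,p_i,q_i$. We identify $\Lambda=\C[q_1,q_2,\dots]$ with the symmetric functions of $y_i=x_i^2$, where $\pm x_i$ are the eigenvalues of $x$. We give $q_i$ \emph{weight} $i$, and write $e_m$ and $s_\lambda$ for the elementary and Schur functions. The wheels are
\begin{equation}\label{wheels}
\begin{aligned}
gl_N:&\quad w_k=\sum_{i=0}^k(-1)^i\binom ki p_ip_{k-i},\\
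so_N:&\quad w_{2j}=2(N-2^{2j-1})q_j+2\sum_{0<i<j}\binom{2j}{2i}q_iq_{j-i}.
\end{aligned}
\end{equation}

Here is Bar-Natan's state sum, with the legs recorded by a generating function (compare \cite{Ku}). Take a connected trivalent graph with $g\geq2$ loops, orient its edges, and put $\exp(\xi_e\ad x)$ on each edge $e$. The Taylor coefficients of order $k$ are elements of $\PP_{g,k}$, and such elements span. Their polynomials $G$ are the Taylor coefficients of
\begin{equation}\label{state}
\sum\pm\prod_{f}\tr e^{\xi_fx}.
\end{equation}
The sum is over the cellular embeddings of the graph in closed surfaces, $f$ runs over the faces, and $\xi_f$ is the signed sum of the $\xi_e$ around $f$. For even $k$ the polynomials $F$ are given by twice the same sum over the orientable embeddings, with the faces oriented coherently. An embedding of Euler genus $c$ has $g+1-c$ faces.

Let $S_b$ be the space of polynomials in $p_0,p_1,\dots$ that are homogeneous of degree $b$, have order $k$ in $x$, and are unchanged when a scalar is added to $x$. Applying a linear functional to $\prod_{i=1}^b\tr e^{\xi_ix}$ identifies the dual of the polynomials of degree $b$ with symmetric polynomials in $\xi_1,\dots,\xi_b$. Infinitesimal translation of $x$ becomes multiplication by $\sum\xi_i$. Hence $S_b$ is spanned by the Taylor coefficients of order $k$ of this product on the hyperplane $\sum\xi_i=0$, and $\dim S_b=P(k;2,\dots,b)$. In particular $S_1=0$ and $S_2=\C w_k$.

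\begin{definition}
Let $\mathcal S_g=S_{g+1}\oplus S_{g-1}\oplus\cdots$. Let $\mathcal M_g$ be the space of pairs $(F,G)$ in which $F\in\mathcal S_g$, the polynomial $G\in\Lambda[N]$ has weight $j$ and degree at most $g+1$, and the part of $G$ of degree $g+1$ is obtained from that of $\frac12F$ by putting $p_{2i}=2q_i$ for $i>0$ and $p_{2i+1}=0$.
\end{definition}

By (\ref{wheels}) and (\ref{state}), $(F_D,G_D)\in\mathcal M_g$. This is the space of marked surfaces: $F$ records the orientable ones, and the rest of $G$ records the non-orientable ones. Its dimension is
\begin{equation}\label{dimM}
\dim\mathcal M_g=\sum_{\substack{2\leq b\leq g+1\\ b\equiv g+1\ (2)}}P(k;2,\dots,b)+\sum_{b=1}^gP(j;1,\dots,b).
\end{equation}

\subsection{Vogel's parameters and three operations}

Put $(\alpha,\beta,\gamma)=(-2,2,N)$ for $sl_N$, and $(\al{\alpha,\beta,\gamma})=(-2,4,N-4)$ for $so_N$. Let $t,t_2,t_3$ be their elementary symmetric functions, and let
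\[
\omega=(t+\alpha)(t+\beta)(t+\gamma),\qquad\delta=(\alpha+\beta)(\beta+\gamma)(\gamma+\alpha).
\]
The Killing form is $2t\langle\,,\rangle$, and we have
\[
\begin{array}{c|ccccc}
&t&t_2&t_3&\omega&\delta\\ \hline
sl_N&N&-4&-4N&2N(N^2-4)&0\\
so_N&N-2&2N-16&32-8N&2(N-4)(N-3)(N+2)&2N(N-6)
\end{array}
\]
On $\g\otimes\g$ let $\tau$ be the flip, let $E$ be the form followed by its inverse, and let $\Psi=-\sum\ad X_a\otimes\ad X^a$, for dual bases $X_a,X^a$. As a diagram, $\Psi$ is one chord between two strands. We use two results of Vogel \cite{Vo} (see also \cite{Kn2}).

\begin{itemize}
\item[(V1)] In both families, $(\Psi-\alpha)(\Psi-\beta)(\Psi-\gamma)$ vanishes on $S^2\g\cap\ker E$. Also $\Psi E=2tE$, and $\Psi^2=t\Psi$ on $\bigwedge^2\g$.
\item[(V2)] Let $\phi\in\C[t]+\omega\,\C[t,t_2,t_3]$ be homogeneous of order $d$ in $\alpha,\beta,\gamma$. Inserting a suitable combination of diagrams at a vertex gives a map $\PP_{g,k}\to\PP_{g+d,k}$, written $D\mapsto\phi D$, that multiplies $F_D$ and $G_D$ by the values of $\phi$ for the respective families.
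\end{itemize}

For $D\in\PP_{g,k}$ the polynomials $t^{1-g}F_D$ and $t^{1-g}G_D$ are the values of $D$ for half the Killing form. We call them \emph{normalized}, and extend them linearly to sums of diagrams with different $g$. Multiplication of $D$ by $t$ does not change them. So every such sum has the same normalized values as an element of $\PP_{g,k}$, for all large $g$.

The \emph{value at the point} $\so(a)$, for $a\neq2$, is the normalized $G$ with $N=a$. It is an element of $\Lambda$: the $q_i$ remain independent, and we do \emph{not} restrict to the Lie algebra $so_a$. Likewise the value at $\ssl(n)$, for $n\neq0$, is the normalized $F$ with $N=n$. By translation invariance it is determined by its restriction to $p_1=0$. An identity that holds for all large $N$ can be specialized to any point at which its coefficients are regular.

We use three operations on invariant polynomials: the Laplacian $\Delta$, the bracket $\{f,h\}=\langle\nabla f,\nabla h\rangle$, and, for a polynomial $Q(z)$,
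\[
f*_Qh=\langle x\otimes x,\;Q(\Psi/t)(\nabla f\otimes\nabla h)\rangle .
\]
The first two glue legs together, so they take connected diagrams to connected diagrams. So does the third when $Q(0)=0$. All three are linear over the functions of $N$, so they preserve vanishing at a point. Put
\[
c(z)=(z-\alpha/t)(z-\beta/t)(z-\gamma/t),\qquad\chi(z)=(z-2)c(z).
\]
By (V1), $f*_Qh=0$ if $\chi$ divides $Q$. For $Q=1$ we get a positive integer times $fh$. Taking $Q=1-\chi/\chi(0)$, we see that \emph{at a point with $t\,t_3\neq0$, a product of values of connected diagrams is a value of connected diagrams}. The same $Q$ serves all points with the same $\chi$.

\subsection{What the small algebras force}

\begin{proposition}\label{necessary}
If $D\in\PP_{g,k}$ and $g\geq2$, the pair $(F,G)=(F_D,G_D)$ has the following properties.
\begin{itemize}
\item[(a)] $F$ vanishes on $gl(1|1)$, and $G$ vanishes on $so_2$.
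\item[(b)] The functions defined by $t^{1-g}F$ and $t^{1-g}G$ agree under the isomorphisms
\[
so_3\cong sp_2\cong sl_2,\quad so_5\cong sp_4,\quad so_6\cong sl_4,\quad osp(2|2)\cong sl(2|1).
\]
The function on $so_4\cong sl_2\oplus sl_2$ is the sum of those on the two summands.
\item[(c)] The function defined by $G$ on $so_8$ is invariant under triality.
\end{itemize}
\end{proposition}

\begin{proof}
Isomorphisms preserve the Killing form, the value of a connected diagram is additive over direct sums, and $so_2$ is abelian. The vanishing on $gl(1|1)$ is well known \cite{FKV}. It also follows from the count of directed edges that Naot \cite{Na} uses for inhomogeneous algebras. Write $gl(1|1)$ as the sum of the isotropic subalgebra spanned by $E_{11}-E_{22},E_{12}$ and the isotropic abelian ideal spanned by $1,E_{21}$. In a non-zero term of the contraction every internal edge has one end in the ideal, and every vertex receives at most one such end. So there are no more internal edges than trivalent vertices, which means $g\leq1$.
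\end{proof}

For $a=8,6,5,4,3,2,0,-2$ let $K_a\subset\Lambda$ be the kernel of restriction to $so_8$, $so_6$, $so_5$, $so_4$, $so_3$, $so_2$, $osp(2|2)$, $sp_2$, respectively. It has as a basis the $s_\lambda$ with $\lambda\supset\rho_a$, where
\[
\rho_a=(1^{\lfloor a/2\rfloor+1})\ \text{ for }a\geq2,\qquad\rho_0=(2,2),\qquad\rho_{-2}=(2).
\]
For $osp(2|2)$, where $q_i=y^i-z^i$, this is the hook theorem \cite{BR}. For $a\geq2$ the ideal $K_a$ is generated by the $e_m$ with $m>a/2$.

\section{\bf{Diagrams with prescribed values in one family}}

We begin with graphs for which the state sum has a single leading term (3.1). They determine the image for $gl_N$ (3.2). For $so_N$ we work near one value of $N$ at a time (3.3).

\subsection{Graphs with one best embedding}

Uniqueness theorems of this kind are standard in topological graph theory \cite{MT}. The case we need has a short proof.

\begin{lemma}\label{lead}
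For every closed surface $\Sigma$ and all large $b$, there is a trivalent graph that embeds in $\Sigma$ with $b$ faces and whose other embeddings, in any surface, all have fewer faces. For the sphere this holds for all $b\geq3$. Consider combinations $D$ of diagrams obtained by adding $k$ legs to this graph. Then $F_D$ and $G_D$ have degree at most $b$, and:
\begin{itemize}
\item if $\Sigma$ is orientable, the part of $F_D$ of degree $b$ can be any element of $S_b$;
\item if not, $\deg F_D<b$, and the part of $G_D$ of degree $b$ is arbitrary.
\end{itemize}
\end{lemma}

\begin{proof}
Start with a simplicial triangulation of $\Sigma$ in which every 3-cycle bounds a face, such as a barycentric subdivision, or the tetrahedron for the sphere. An embedding of its graph with at least as many faces has only triangular faces, and uses each 3-cycle at most once. So it is the given one.

Truncating a vertex $v$ to a cycle $v_1\dots v_d$ preserves this uniqueness. Indeed, take an embedding of the new graph whose Euler genus is at most that of $\Sigma$. Deleting the edge $v_1v_d$ and contracting the path $v_1\dots v_d$ must give the old embedding, with no drop in genus. The cyclic order at $v$ determines how the path was embedded. The deleted edge must split a face containing the two old edges at $v_1$ and $v_d$, and there is just one such face. Now truncate all the original vertices, and then further vertices one at a time. For the sphere use the theta graph, and the tetrahedron with its successive truncations.

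The last statements follow from (\ref{state}). The only linear relation among the $\xi_f$ is $\sum\xi_f=0$ in the orientable case, and there is none in the non-orientable case.
\end{proof}

\subsection{The general linear family}

\begin{lemma}\label{handle}
For $D\in\PP_{g,k}$ with $g\geq2$ there is $D'\in\PP_{g+2,k}$ with $F_{D'}\equiv F_D$ modulo $N$. In each diagram one only replaces an edge, with its two endpoints, by connected graphs with four ends.
\end{lemma}

\begin{proof}
Use IHX to move all legs off an edge, with distinct endpoints, of the underlying trivalent graph. Let $T_1$ be this edge with its endpoints, and write the IHX relation as $T_1+T_2+T_3=0$. On $sl_N$, (V1) gives
\[
\Psi^3-2(1+\tau)\Psi=N\big(\Psi^2-2(1+\tau)+4E\big).
\]
Insert this identity in place of $T_1$. None of the four ends is a leg, so the bracket on the right gives diagrams with no component that is a single edge between two legs. Their values are polynomials in the $p_i$. The three ways of pairing the ends turn $(1+\tau)\Psi$ into $\pm(T_i-T_l)$, and $3T_1=(T_1-T_2)+(T_1-T_3)$.
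\end{proof}

\begin{proposition}\label{gl}
For $g\geq2$ the polynomials $F_D$ are exactly the elements of $\mathcal S_g$ that vanish on $gl(1|1)$. This is one condition for odd $g$, and none for even $g$.
\end{proposition}

\begin{proof}
Let $V_g$ be the image. Since $w_k\neq0$ on $gl(1|1)$, it suffices to prove that $\mathcal S_g=V_g$ for even $g$ and $\mathcal S_g=V_g+\C w_k$ for odd $g$. Lemma \ref{lead} for the sphere gives $\mathcal S_g=V_g+\mathcal S_{g-2}$, which settles $g=2,3$. For $g\geq4$, Lemma \ref{handle} gives $V_{g-2}\subset V_g+N\mathcal S_{g-1}$, and $NV_{g-1}\subset V_g$ by (V2). By induction we are left to show that $Nw_k\in V_g$ for even $g$. Apply to the wheel the elements $t^{g-1}$ and $\omega t^{2i}t_2^l$ of order $g-1$. Their values span all odd polynomials in $N$ of degree at most $g-1$.
\end{proof}

\subsection{The orthogonal family near one value of $N$}

For $a\in\C$ let $A_a$ be the ring of rational functions of $N$ that are regular at $a$. Put $\mathcal O_a=A_a\otimes\Lambda^+$, where $\Lambda^+$ is the part of positive weight. Let $J_a\subset\mathcal O_a$ be the $A_a$-span of the $G_D$, for all $g$ and $k$. It is closed under the bracket, and for $a\neq2,4$ also under products.

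On the Cartan subalgebra $\{f,h\}=4\sum y_i\,\partial_if\,\partial_ih$, with $\partial_i=\partial/\partial y_i$. Therefore, for $m\leq n$,
\begin{equation}\label{br}
\begin{aligned}
\{q_m,q_n\}&=4mn\,q_{m+n-1},\\
\{e_m,e_n\}&=4\sum_{i=1}^m(n-m+2i-1)\,e_{m-i}e_{n+i-1}.
\end{aligned}
\end{equation}
For large $N$ the Casimir element acts on the irreducible module with highest weight $\lambda$ by
\begin{equation}\label{cas}
(N-1)|\lambda|+2\cdot(\text{the sum of the contents of }\lambda).
\end{equation}
Let $\pi_m$ be the orthogonal projection of $\g^{\otimes m}=(\bigwedge^2\C^N)^{\otimes m}$ onto $\bigwedge^{2m}\C^N$. Then $\langle x^{\otimes m},\pi_mx^{\otimes m}\rangle$ is a multiple of the sum of the squares of the principal Pfaffians of size $2m$. So it is a non-zero constant times $e_m$.

\begin{lemma}\label{proj}
If $0<a<2m$, then $\pi_m$ is a polynomial in $\sum_{i<l}\Psi_{il}$ with coefficients in $A_a$.
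\end{lemma}

\begin{proof}
The summands of $\g^{\otimes m}$ have $|\lambda|=2i\leq2m$. At $N=a$ the number (\ref{cas}) is at least $2i(a-2i)$, with equality only for a column. So it takes the value $2m(a-2m)$ only on $\bigwedge^{2m}\C^N$. Now interpolate.
\end{proof}

\begin{proposition}\label{local}
We have $J_a=\mathcal O_a$ for $a\neq2,4,8$. The module $J_2$ consists of the elements that vanish on $so_2$. The module $J_8$ consists of the elements whose restriction to $so_8$ is invariant under triality.
\end{proposition}

\begin{proof}
For $a\neq2,4,8$ the wheels $w_2,w_4$ give $q_1,q_2\in J_a$, and then (\ref{br}) gives every $q_m$.

\emph{The case $a=2$.} Let $h$ be $q_1$ or the value of a connected diagram, and put $u=\nabla h$. Define operators on $\g$ by
\[
R_n(v)=(\langle x,\cdot\,\rangle\otimes1)\,\Psi^n(u\otimes v+v\otimes u).
\]
If $v\in[x,\g]$ then $\langle u,v\rangle=\langle x,v\rangle=0$. So on $[x,\g]$ we have $R_3-tR_2+t_2R_1=t_3R_0$ by (V1), and $R_0$ is multiplication by $\langle x,u\rangle$. Insert these operators in a connected diagram $D$, on an edge next to a leg. For $n\geq1$ the result is connected, and $t_3\neq0$ at $N=2$. Hence $hG_D\in J_2$. By (\ref{wheels}), the elements $q_1,w_4,w_6,\dots$ freely generate $A_2\otimes\Lambda$. So $J_2$ contains the ideal generated by $(N-2)q_1,w_4,w_6,\dots$, which is the set of elements of $\mathcal O_2$ that vanish on $so_2$.

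\emph{The case $a=8$.} Let $B\subset\Lambda$ be the algebra consisting of the constants and the values of $J_8$ at $N=8$. It is closed under the bracket. It contains the wheels, and by Lemma \ref{proj} it contains $e_m$ for $m\geq5$. At $N=8$, formula (\ref{wheels}) gives
\begin{gather*}
w_2=12e_1,\qquad w_6=12e_1^3-144v,\quad\text{where }v=e_3-\tfrac16e_1e_2,\\
w_8\equiv960(e_4+\tfrac1{12}e_2^2)\ \bmod e_1,\qquad w_{12}\equiv960e_2^3\ \bmod(w_2,w_6,w_8,K_8).
\end{gather*}
It follows that $\Lambda=B+Be_2+Be_2^2$. It also follows that $w_2,w_6,w_8,w_{12}$ restrict to a system of parameters on the Cartan subalgebra of $so_8$. They have the degrees of the Weyl group of $F_4$, so they generate its invariants (as in \cite{Me}). These are the triality invariant elements of $\Lambda/K_8$.

Next we show that $K_8\subset B$. By (\ref{br}),
\[
\{v,e_2\}\in-\tfrac83e_2^2+B+Be_2 ,
\]
and for $m\geq5$ the bracket $\{v,e_m\}$ is $\frac13(10m-24)e_2e_m$ plus a combination of $e_1^2e_m$, $e_1e_{m+1}$ and $e_{m+2}$. Thus $e_2e_m\in B$ for all $m\geq5$. Then $\{v,e_2e_m\}\equiv\frac13(10m-32)e_2^2e_m$ modulo $B$, so $e_2^2e_m\in B$. Hence $e_m\Lambda\subset B$.

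It remains to see that $(N-8)\mathcal O_8\subset J_8$. The elements $1,e_2,\{w_6,e_2\}$ generate $\Lambda$ over $B$. By Nakayama's lemma in each weight, they generate $A_8\otimes\Lambda$ over $A_8+J_8$. The wheel $w_4$ shows that $(N-8)e_2\in J_8$, and then $(N-8)\{w_6,e_2\}\in J_8$ too.
\end{proof}

\section{\bf{Where the families meet}}

We now have to prescribe the values at several points at once. The scalars of (V2) do not separate the points within any of the following four groups:
\[
\begin{array}{l|c}
\text{points}&\omega/t^3\\ \hline
\so(5),\ \so(-4)&28/27\\
\so(6),\ \ssl(4)&3/2\\
\so(0),\ \ssl(1)&-6\\
\so(4),\ \so(3),\ \so(-2),\ \ssl(2)&0
\end{array}
\]
In each of the first three groups the two points have the same $\chi$.

\begin{definition}
For $a=6,5,4,3,0,-2$, let $K'_a\subset\Lambda$ consist of the values at $\so(a)$ of the combinations of connected diagrams that vanish at all other points of the same group.
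\end{definition}

Proposition \ref{necessary} gives $K'_a\subset K_a$. We prove equality in 4.1--4.3, and deduce the main theorem in 4.4.

\subsection{One element is enough}

The following argument, which generates operators from the Laplacian and multiplication, is in the spirit of \cite{Wa}.

\begin{lemma}\label{ideal}
Let $a\neq4$. If $K'_a$ has a non-zero element of weight $|\rho_a|$, then $K'_a=K_a$.
\end{lemma}

\begin{proof}
Such an element is a multiple of $s_{\rho_a}$. By section 2.2, $K'_a$ is stable under $\Delta$, under multiplication by $w_2$, and under $\{w_4,\cdot\,\}$. Hence it is stable under $q_1$ and under
\[
U=\tfrac18\{q_2,\cdot\,\}+(\tfrac N2-1)q_1 .
\]
For large $N=2n$, multiplication by the Vandermonde determinant identifies $s_\lambda$ with $y^{l_1}\wedge\dots\wedge y^{l_n}$, where $l_i=\lambda_i+n-i$. Then $U$ is the derivation induced by $y^l\mapsto ly^{l+1}$. By Harish-Chandra's formula for the radial part \cite{HC}, $\Delta$ is induced by $y^l\mapsto2l(2l-1)y^{l-1}$. So $[\Delta,U]s_\lambda=12\sum l_i^2\cdot s_\lambda$. This eigenvalue is a polynomial in $N$, and adding a box of content $\nu$ raises it by $12(N+2\nu-1)$. The same is therefore true at $N=a$.

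The boxes that can be added to $\lambda$ have distinct contents. So the terms in Pieri's formula for $q_1s_\lambda$ have distinct eigenvalues, and they all lie in $K'_a$ if $s_\lambda$ does.
\end{proof}

\subsection{The three pairs}

Write $d=t^{-1}\{w_4,\cdot\,\}$. For each of the first three groups, the pairs of values of connected diagrams form an algebra that contains the wheels and is stable under $d$.

\begin{lemma}\label{pairs}
$K'_a=K_a$ for $a=5,6,0$.
\end{lemma}

\begin{proof}
On $so_N$, modulo products,
\[
w_6\equiv2(N-32)q_3,\qquad dw_4\equiv\frac{64(N-8)^2}{N-2}\,q_3 .
\]
The ratio of the second coefficient to the first is $-32/9$ at $N=5$ and $64/3$ at $N=-4$. So we can subtract a polynomial in $w_2,w_4$ from $dw_4-\frac{64}3w_6$ to get an element that vanishes at $\so(-4)$ and not at $\so(5)$. It has weight 3, and Lemma \ref{ideal} applies.

For the other two cases we need eight legs. On $sl_N$ we have $\{p_m,p_n\}=mn(p_{m+n-2}-p_{m-1}p_{n-1}/N)$ and $p_1=0$. Put $r=(N-8)/(N-2)$. Then
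\[
\begin{aligned}
sl_N:\quad dw_4&\equiv64(Np_6-p_3^2)+384p_2p_4&&\bmod p_2^3,\\
so_N:\quad dw_4&\equiv64r(N-8)q_3+768r\,q_1q_2&&\bmod q_1^3,
\end{aligned}
\]
and one obtains
\[
\begin{array}{c|c|c}
&sl_N,\text{ modulo }p_2&so_N,\text{ modulo }q_1\\ \hline
w_8/2&Np_8-56p_3p_5+35p_4^2&(N-128)q_4+70q_2^2\\
dw_6/96&Np_8-11p_3p_5+5p_4^2&r(N-32)q_4+10rq_2^2\\
d^2w_4/3072&Np_8-2p_3p_5+2p_4^2&r^2(N-8)q_4+4r^2q_2^2\\
w_4^2/4&N^2p_4^2&(N-8)^2q_2^2
\end{array}
\]
Let $X_n$ be the combination of the four rows with coefficients $1,-6,5,-15/n^2$. At $\ssl(n)$ it is divisible by $p_2$. The quotient is a combination of $w_2^3,w_2w_4,w_6,dw_4$, since these span the polynomials of order 6 in $x$. After subtracting $w_2$ times such a combination, $X_n$ vanishes at $\ssl(n)$. This does not change its orthogonal value modulo $q_1$, which is
\[
\tfrac{405}4(q_2^2-2q_4)\ \text{ for }X_4\text{ at }\so(6),\qquad-810q_2^2\ \text{ for }X_1\text{ at }\so(0).
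\]
Both are non-zero, so Lemma \ref{ideal} applies. (As a check, they are congruent to $810e_4$ and $-3240s_{(2,2)}$.)
\end{proof}

\subsection{The four points over $sl_2$}

The roots of $c$ at these points are
\[
\so(4):-1,2,0;\quad\so(3):-1,-2,4;\quad\so(-2):-1,\tfrac12,\tfrac32;\quad\ssl(2):-1,1,1.
\]
We write $\chi_a$ for $\chi$ at $\so(a)$, and $Q_a$ for the product of the polynomials $\chi$ at the other three points. Then $f*_Qh$ vanishes at those three points whenever $Q_a$ divides $Q$.

\begin{lemma}\label{three}
$K'_a=K_a$ for $a=3,-2$.
\end{lemma}

\begin{proof}
For $Q=1$, $z$ and $z^2$, the value of $w_2*_Qw_2$ at $\so(a)$ is respectively a multiple of $q_1^2$, zero, and a non-zero multiple of $w_4$. So it is non-zero for $Q=(z+1)(z-2)$. This is the greatest common divisor of $\chi_a$ and $Q_a$, so modulo $\chi_a$ it is a multiple of $Q_a$. Since $Q_a(0)=0$, we get a non-zero element of $K'_a$ of weight 2.
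\end{proof}

At $\so(4)$ products are not available, and we have to connect diagrams in another way.

\begin{lemma}\label{four}
$K'_4=K_4$.
\end{lemma}

\begin{proof}
We first realize $e_3h_1\cdots h_n$, for wheels $h_i$. Up to a non-zero constant it is
\begin{equation}\label{prod}
\big\langle x^{\otimes(3+n)},\ \pi_3\,(x^{\otimes3}\otimes\nabla h_1\otimes\dots\otimes\nabla h_n)\big\rangle,
\end{equation}
where $\pi_3$ acts on the first three strands. By Lemma \ref{proj}, $\pi_3$ is a polynomial in chords with coefficients in $A_4$.

For $i>3$ put $L_i=\Psi_{1i}+\Psi_{2i}+\Psi_{3i}$, which commutes with $\pi_3$. For large $N$ the summands of $\bigwedge^6\C^N\otimes\g$ are
\[
(1^8),\ (2,1^6),\ (2,2,1^4),\ (1^6),\ (2,1^4),\ (1^4).
\]
By (\ref{cas}), $L_i$ acts on them by scalars whose values at $N=4$ are $12,4,-2,2,-4,-4$. So there is $u\in A_4[z]$ with $\pi_3=\pi_3\prod_iL_iu(L_i)$. In this expression every strand $i>3$ is joined by a chord to one of the first three.

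Let $\bar c$ be the product of the cubics $c$ at $\so(3)$, $\so(-2)$ and $\ssl(2)$. Compose our expression for $\pi_3$ with
\[
\Psi_{12}\Psi_{23}\,C_{12}\,\Psi_{12}\Psi_{23},\qquad C=(1+\tau)\,\bar c(\Psi/t)\,(3-E).
\]
On $\bigwedge^6\C^N$ we have $\Psi_{12}=\Psi_{23}=4$, $\tau_{12}=1$ and $E_{12}=0$. Since $\bar c(2)\neq0$, this multiplies (\ref{prod}) by a unit of $A_4$. Every diagram that occurs is now connected, even when $E$ cuts the first two strands. Write the result in terms of the operators $\Psi_{il}/t$, and specialize the coefficients at $N=4$. We obtain a combination whose value at $\so(4)$ is a non-zero multiple of $e_3h_1\cdots h_n$.

At each of the other three points, $(1+\tau)\bar c(\Psi/t)$ is a multiple of $E$ by (V1). There $\dim\g=3$, so $E(3-E)=0$. Thus every diagram containing $C$ vanishes at these points.

The wheels generate $\Lambda$ at $N=4$, so $e_3\Lambda\subset K'_4$. By (\ref{br}), $\{w_4,e_mh\}$ is a non-zero multiple of $e_{m+1}h$ modulo $e_m\Lambda$. By induction $e_m\Lambda\subset K'_4$ for all $m\geq3$.
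\end{proof}

We also need first order information at this point.

\begin{lemma}\label{first}
Modulo $(N-4)J_4$, every element of $(N-4)\mathcal O_4$ is the normalized polynomial $G$ of a combination of connected diagrams that vanishes at $\so(3)$, $\so(-2)$ and $\ssl(2)$.
\end{lemma}

\begin{proof}
On $so_4$ we have $w_{2m}=2(x_1+x_2)^{2m}+2(x_1-x_2)^{2m}$. So wheels and products of two wheels span $\Lambda^+/K_4$. By Lemma \ref{four} and Nakayama's lemma, the products $fh$ of two wheels generate $\mathcal O_4/J_4$ over $A_4$. Since $\chi(0)$ has a simple zero at $N=4$, the identity $f*_\chi h=0$ gives $(N-4)fh\in J_4$. So these products span $\mathcal O_4/J_4$ over $\C$.

Take $Q=\chi_4Q_4$. Then $Q(0)=0$, and $f*_Qh$ vanishes at the other three points. Modulo $\chi$ we have $Q\equiv(\chi_4-\chi)Q_4=(N-4)Q'$, where $Q'\in A_4[z]$ and $Q'(0)$ is a unit. So $f*_Qh$ is a non-zero multiple of $(N-4)fh$ modulo $(N-4)J_4$.
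\end{proof}

\subsection{There are no other relations}

Fix $k$, and let
\[
I_g=\{G_D\;:\;D\in\PP_{g,k},\ F_D=0\}.
\]

\begin{lemma}\label{global}
For large $g$, the space $I_g$ contains every $G$ of weight $j$ and degree at most $g$ that vanishes at $N=6,5,3,0,-2,-4$ and lies in $J_2$, $J_8$ and $(N-4)J_4$.
\end{lemma}

\begin{proof}
A symmetric polynomial in $\alpha,\beta,\gamma$ vanishes on the plane $2\alpha+\beta=0$ exactly when it is divisible by the product of the six conjugates of $2\alpha+\beta$. So the values on $so_N$ of the symmetric polynomials of order $d\geq1$ form a space of dimension $d$. They have degree at most $d$ and satisfy $\phi(-4)=(-2)^d\phi(5)$, so they are all the polynomials with these properties. In particular they include all multiples of $(N-5)(N+4)$. Put
\[
\kappa=\omega\delta\,(N-5)(N+4).
\]
It has degree 7, and its roots are $6,5,4,3,0,-2,-4$. Since $\delta=0$ on $sl_N$, (V2) gives $\kappa\phi G_D\in I_g$ whenever $D\in\PP_{g',k}$ and $\deg\phi\leq g-8-g'$.

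The polynomials of weight $j$ and degree at most $g+1$ are the sections of $\mathcal E(g)$, where $\mathcal E=\bigoplus_{\lambda\vdash j}\mathcal O_{\mathbb P^1}(1-\ell(\lambda))$ on the projective $N$-line. The $G_D$ generate a coherent subsheaf $\mathcal J\subset\mathcal E$, whose stalk at a finite point $a$ is the part of $J_a$ of weight $j$. At infinity $\mathcal J=\mathcal E$. Indeed, for $b\geq k$ the substitution $p_0=1$, $p_1=0$ maps $S_b$ onto the polynomials of order $k$ in $p_2,p_3,\dots$, because it is injective and the dimensions agree. So by Lemma \ref{lead} the part of $G_D$ of degree $g+1$ is arbitrary for large $g$.

Finitely many $D_i\in\PP_{g_i,k}$ generate $\mathcal J$. By Serre's vanishing theorem, for large $g$ every section of $\mathcal J(g-8)$ has the form $\sum\phi_iG_{D_i}$ with $\deg\phi_i\leq g-8-g_i$. By Proposition \ref{local}, $G/\kappa$ is such a section.
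\end{proof}

\begin{theorem}\label{main}
Fix $k=2j\geq2$. For all sufficiently large $g$, a pair $(F,G)\in\mathcal M_g$ comes from an element of $\PP_{g,k}$ if and only if it satisfies conditions {\rm(a)}, {\rm(b)} and {\rm(c)} of Proposition \ref{necessary}. Consequently
\[
m_{g,k}=\sum_{\substack{2\leq b\leq g+1\\ b\equiv g+1\ (2)}}P(k;2,\dots,b)+\sum_{b=1}^gP(j;1,\dots,b)-\varepsilon_g-r_j ,
\]
where $\varepsilon_g$ is $1$ for odd $g$ and $0$ for even $g$, and
\[
r_j=3+j+2P(j;1,2)+P(j;1,2,3)+P(j;1,2,3,4)-P(j;1,3,4,6).
\]
\end{theorem}

\begin{proof}
Let $(F,G)$ satisfy the conditions. By Proposition \ref{gl} we may subtract a diagram and assume that $F=0$. The conditions then say that $\deg G\leq g$, that $G$ lies in $J_2$ and $J_8$, that $G|_{N=a}\in K_a$ for $a=6,4,3,0,-2$, and that the values at $\so(5)$ and $\so(-4)$ agree on $so_5\cong sp_4$.

Record the values of $t^{1-g}G$ at $N=6,5,3,0,-2,-4$, together with its class in $\mathcal O_4/(N-4)J_4$. This record lies in a finite dimensional space that does not depend on $g$. The records of the elements of $I_g$ form a subspace that grows with $g$, so it equals a fixed subspace $T$ for large $g$. By Lemma \ref{global}, it suffices to show that the record of $G$ is in $T$. Now $T$ is stable under multiplication by $\omega/t^3$, which takes different values on our four groups of points. So $T$ is the direct sum of its projections to the four groups, and we may treat them one at a time.

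\emph{The group of $\so(5)$.} Proposition \ref{local} realizes the required value at $\so(-4)$, and Lemma \ref{pairs} then corrects the value at $\so(5)$. Multiplying by $\omega\delta$ kills $F$, and scales both values by the same non-zero number.

\emph{The other groups.} Each contains one point $\ssl(n)$. Lemmas \ref{pairs}--\ref{first} give $D\in\PP_{g',k}$, with $g'$ large, that has the required record on the group and vanishes at $\ssl(n)$. The monomials of $F_D$ have degrees of one parity, so $F_D$ also vanishes at $N=-n$. Write $F_D=(N^2-n^2)F'$. By Proposition \ref{gl} there is $D_1\in\PP_{g'-1,k}$ with $F_{D_1}=NF'$. Take
\[
2t^2D-\omega D_1\quad(n=2),\qquad4t\omega D-\omega(4t^2+n^2t_2)D_1\quad(n=1,4).
\]
These elements have $F=0$. For $n=2$ the second term contributes nothing to the record on the group, since $\omega$ vanishes at $3,-2$ and $\omega G_{D_1}\in(N-4)J_4$. For $n=4$ and $n=1$ it contributes nothing because $4t^2+n^2t_2$ vanishes at $\so(6)$ and $\so(0)$ respectively. In each case the first term gives a non-zero multiple of the required record.

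This proves the first statement. For large $g$ the conditions on $G$ at different values of $N$ are independent, so we add their numbers. There is one each for $so_2$, $so_3$ and $sp_2$; there are $j$ for $osp(2|2)$; $P(j;1,2)$ each for $so_4$ and $so_5$; $P(j;1,2,3)$ for $so_6$; and $P(j;1,2,3,4)-P(j;1,3,4,6)$ for triality. Now use (\ref{dimM}) and Proposition \ref{gl}.
\end{proof}

\section{\bf{Arbitrary numbers of loops and legs}}

Theorem \ref{main} does not cover diagrams with many legs and few loops. There we can still bound the number of relations.

\begin{theorem}\label{poly}
There is an absolute constant $b_0$ such that, for all $g\geq1$ and all even $k\geq2$,
\[
0\leq\dim\mathcal M_g-m_{g,k}\leq2(g+2)(k+1)^{b_0}.
\]
\end{theorem}

\begin{proof}
Choose $b_0$ so that Lemma \ref{lead} holds for all $b\geq b_0$ and all surfaces of Euler genus at most 12. Let $\mathcal F$ be the space of pairs of polynomials, of order $k$ in $x$, in which every monomial has fewer than $b_0$ factors other than $N$. Let $Y_g$ be the sum of $\mathcal F$ and the image of $\PP_{g,k}$. The bound follows once we show that $\mathcal M_g\subset Y_g$.

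We use induction on $g$. The claim is trivial for $g+1<b_0$. Multiplying by $t$, the induction hypothesis shows that $Y_g$ contains $(0,(N-2)G)$ for $\deg G\leq g-1$, and $(NF,0)$ for $F\in\mathcal S_{g-3}$.

1. \emph{$Y_g$ contains $(0,G)$ if $b=\deg G\leq g-8$.} Use induction on $b$; we may assume that $b\geq b_0$. Lemma \ref{lead} for the projective plane gives $D\in\PP_{b,k}$ such that $G_D$ and $G$ have the same part of degree $b$. Multiply $D$ by $\omega\delta\psi$, where $\psi$ is a monomial in $t_2,t_3$ of order $g-b-6\geq2$. This scalar is zero on $sl_N$, and on $so_N$ it is non-zero at $N=2$. So $(0,G_D)\in Y_g$.

2. \emph{$Y_g$ contains $(F,0)$ if $F\in S_b$, $b\equiv g+1$ and $b\leq g-11$.} Again use induction on $b\geq b_0$. Lemma \ref{lead} for the orientable surface of genus 6 gives $D\in\PP_{b+11,k}$ whose $F_D$ has leading part $F$. Apply Lemma \ref{handle} repeatedly, always inside the piece already replaced, to get $D'\in\PP_{g,k}$ with $F_{D'}\equiv F_D$ modulo $N$. Every graph in $D'$ has as a minor the original graph with one edge contracted. The contraction can be undone using one handle, so these graphs have Euler genus at least 10. Hence $F_{D'}$ and $G_{D'}$ have degree at most $g-9$. By step 1, $(F_{D'},0)\in Y_g$, and therefore $(F_D,0)\in Y_g$.

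3. So far $Y_g$ contains all pairs in $\mathcal M_g$ of degree at most $g-11$. For $c=11,10,\dots,0$ in turn, the parts of degree $g+1-c$ either lie in $\mathcal F$ or are supplied by Lemma \ref{lead} for the surfaces of Euler genus $c$.
\end{proof}

Summing over $g+k-1=n$, we see that (\ref{dimM}) counts the classical primitive invariants of degree $n$ up to a polynomial error. The second sum in (\ref{dimM}) can be put in closed form.

\begin{corollary}
Let $o(m)$ be the number of partitions of $m$ into odd parts. Modulo those that come from $gl_N$, the primitive weight systems of degree $n$ that come from $so_N$ span a space of dimension
\[
o(0)+o(1)+\dots+o(n+1)+O(n^{b_0+2}).
\]
\end{corollary}

\begin{proof}
By Proposition \ref{gl} and Theorem \ref{poly}, up to the stated error this dimension is the sum of $P(j;1,\dots,b)$ over $b+2j\leq n+1$. Now use Euler's identity
\[
\sum_{b\geq0}z^b\prod_{i=1}^b(1-z^{2i})^{-1}=\prod_{i\geq1}(1-z^{2i-1})^{-1}.\qedhere
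\]
\end{proof}

\section{\bf{Discussion: how many loops are enough?}}

The first values of $r_j$ are $7,12,14,19$. In degree 12, for $(g,k)=(11,2)$, $(9,4)$ and $(7,6)$, the formula of Theorem \ref{main} gives $9$, $13$ and $15$. These are the dimensions computed by Kneissler \cite{Kn1}. For $(g,k)=(7,2)$ it gives 3 where the true rank is 4, so some lower bound on $g$ is needed.

Our proof gives a bound that depends on $k$ and is not explicit. The small cases suggest that one bound may serve for all $k$, but we have not proved this. An exact count in every degree would also need the remaining small values of $g$, where the relations of Proposition \ref{necessary} stop being independent. Theorem \ref{poly} shows that all these cases together can change the answer only by a polynomial in the degree.

\end{document}
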